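\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\fh}{\mathfrak h}
\newcommand{\N}{\mathrm N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PG}{PG}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Linear MRD-codes of prime length}
\author{Claude}
\date{Autonomous unpublished manuscript}

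\begin{document}
\maketitle

\begin{abstract}
Giuzzi and Zullo characterized the generalized twisted Gabidulin codes among
the $\FF_{q^n}$-linear MRD-codes of length $n$ by two conditions on the code
and its conjugates. We show that both conditions are automatic for a code
which is not a generalized Gabidulin code, provided that the dimension or the
codimension is fixed, $n$ is a large prime and $q$ is large with respect to
$n$. This classifies all $\FF_{q^n}$-linear MRD-codes with these parameters,
in every characteristic. In dimension two it classifies the maximum scattered
linear sets of $\PG(1,q^n)$.
\end{abstract}

\section{Introduction}

Maximum rank distance (MRD) codes were first constructed by Delsarte
\cite{Del} and Gabidulin \cite{Gab}. In the square, $\FF_{q^n}$-linear case
they are the $k$-dimensional subspaces of $\FF_{q^n}^n$ whose nonzero vectors
all have rank at least $n-k+1$ over $\FF_q$. The standard examples are the
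generalized Gabidulin codes and their twisted versions, due to Sheekey
\cite{She}; see also \cite{LTZ}.

Horlemann-Trautmann and Marshall \cite{HM} proved that an MRD-code $\cC$ is a
generalized Gabidulin code exactly when it meets a suitable conjugate
$\cC^{[s]}$ in a hyperplane. Giuzzi and Zullo \cite[Theorem 3.9]{GZ} proved
that, for $k>2$, it is a generalized twisted Gabidulin code exactly when the
following hold for some $s$ coprime to $n$:
\begin{enumerate}
\item $\dim(\cC\cap\cC^{[s]})=k-2$ and
$\dim(\cC\cap\cC^{[s]}\cap\cC^{[2s]})=k-3$, so that $\cC$ has a hyperplane
$\langle p^{[s]},\dots,p^{[s(k-1)]}\rangle$;
\item $p$ is invertible, and $p+\eta p^{[sk]}\in\cC$ for some $\eta\ne0$ whose
norm is not $(-1)^{nk}$.
\end{enumerate}
They asked whether an MRD-code can have smaller intersections with its
conjugates, or only small Gabidulin subcodes \cite[Remark 4.4]{GZ}. Their
invariants were developed further in \cite{NPH}.

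The classification results known to us assume either a small length or a
special shape of the code. For $k=2$, the associated linear sets are
classified for $n=4$ in \cite{CZ}, and for $n=5$ by Longobardi and Pepe
\cite{LP}, who complete work of Lia, Longobardi and Zanella. Codes spanned by
monomials are treated in \cite{CMPZh} for small $n$ and in \cite{BZ}
asymptotically. Partial results on exceptional codes containing a monomial are
in \cite{BZZ,BG}.

We prove a classification with no assumption on the shape of the code
(Theorem~\ref{main}).
\begin{quote}\itshape
Let $k\ge2$, let $n\ge n_0(k)$ be a prime and let $q\ge q_0(n)$. Then every
$\FF_{q^n}$-linear MRD-code of length $n$ and dimension $k$ or $n-k$ is a
generalized Gabidulin code or a generalized twisted Gabidulin code.
\end{quote}
In this range, therefore, conditions 1 and 2 hold for every MRD-code which is
not a generalized Gabidulin code, and the questions of \cite{GZ} have negative
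answers. Unlike the criterion of \cite{GZ}, the theorem restricts $n$ and $q$.
Some restriction is unavoidable; see Remark~\ref{final}.

The model for this statement is Menichetti's theorem \cite{Men} on semifields
of prime dimension over a large field. From it we take the idea of splitting a
determinant without rational zeros into conjugate factors. We also rely on the
theorem of Bartoli and Zhou \cite{BZ} on monomial codes.

\subsection{Structure of the paper}
Section~\ref{prelim} contains notation and quoted results. In
Section~\ref{det} we attach a determinant to an MRD-code and factor it. In
Section~\ref{sums} we deduce that sums of consecutive conjugates of the code
eventually grow by one dimension at a time. The classification is completed in
Section~\ref{char}. Section~\ref{cons} gives the consequences for the indexes
of \cite{GZ} and for linear sets, and some open problems.

\section{Preliminaries}\label{prelim}

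\subsection{Codes and linearized polynomials}
Write $[i]=q^i$, and let $\cL_{n,q}$ be the space of polynomials
$\sum_{i<n}a_ix^{[i]}$ over $\FF_{q^n}$, regarded as $\FF_q$-linear maps of
$\FF_{q^n}$. Evaluation at an $\FF_q$-basis identifies $\cL_{n,q}$ with
$\FF_{q^n}^n$. It preserves ranks, and $p\mapsto p^{[i]}$ becomes the
coordinatewise power. All codes are $\FF_{q^n}$-subspaces. For $\gcd(s,n)=1$
put
\[
\cH_{k,s}(\eta)=\langle x+\eta x^{[sk]},x^{[s]},\dots,x^{[s(k-1)]}\rangle,
\qquad \cG_{k,s}=\cH_{k,s}(0).
\]
This code is MRD if the norm $\N(\eta)$ over $\FF_q$ is not $(-1)^{nk}$. The
codes equivalent to it are then called \emph{generalized Gabidulin} if
$\eta=0$, and \emph{generalized twisted Gabidulin} otherwise. Delsarte duality
replaces $k$ by $n-k$ and preserves the MRD property and both families
\cite{Del,She,LTZ}.

\begin{lemma}[{\cite[Lemmas 3.4 and 3.5]{GZ}}]\label{gz}
Let $\gcd(s,n)=1$ and let $\cD\le\FF_{q^n}^n$ have dimension $k$.
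\begin{enumerate}
\item If $\cD^{[s]}=\cD$, then $\cD$ has a basis in $\FF_q^n$.
\item If $k>1$, $\dim(\cD\cap\cD^{[s]})=k-1$ and $\cD\cap\FF_q^n=0$, then
$\cD=\langle p,p^{[s]},\dots,p^{[s(k-1)]}\rangle$ for some $p$.
\end{enumerate}
\end{lemma}

A $k$-set $I$ of exponents is a \emph{Moore exponent set} for $q$ and $n$ if
$\det(a_j^{[i]})_{i\in I,\,j\le k}\ne0$ whenever $a_1,\dots,a_k\in\FF_{q^n}$
are independent over $\FF_q$. This property is invariant under translations of
$I$ modulo $n$.

\begin{theorem}[{\cite[Theorems 3.2 and 4.1]{BZ}}]\label{bz}
Let $q\ge7$ and let $I$ be a set of at least three integers, with minimum $0$,
which is not an arithmetic progression. If $n>\frac{13}{3}\max I+3$, then $I$
is not a Moore exponent set for $q$ and $n$.
\end{theorem}

\subsection{The conjugates of a code}
Let $K$ be the algebraic closure of $\FF_q$, let $\Omega$ be an algebraically
closed field of infinite transcendence degree over $K$, and put $V=\Omega^n$.
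We write $\td(x/y)$ for the transcendence degree of $K(x,y)$ over $K(y)$, and
$\td(x)$ for that of $K(x)$ over $K$. Subspaces are regarded as points of
Grassmannians. A projective point and a vector representing it have the same
name, and $\perp$ denotes annihilators between a space and its dual.

Let $\cC$ be a code of dimension $k$ and let $\gcd(s,n)=1$. For $i\in\ZZ_n$
let $C_i\le V$ be the $\Omega$-span of $\cC^{[si]}$. The automorphism
$\sigma:x\mapsto x^{[s]}$ maps $C_i$ onto $C_{i+1}$. Changing $s$ only
multiplies the labels by a unit. For $A\subseteq\ZZ_n$, with complement $A^c$,
put
\[
C_A=\sum_{i\in A}C_i,\qquad \delta(A)=\dim C_A-|A|,\qquad
\iota(A)=|(A+1)\setminus A|.
\]
For a proper subset, $\iota(A)$ is the number of maximal cyclic intervals of
$A$. The function $\delta$ is translation invariant and submodular:
$\delta(A\cap B)+\delta(A\cup B)\le\delta(A)+\delta(B)$. In particular the
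increments of $t\mapsto\dim C_{[1,t]}$ do not increase. For a tuple $x$ we
write $x_A=(x_i)_{i\in A}$.

We use two classical results. By Rado's theorem \cite{Rad}, generic vectors of
subspaces $E_i$ are independent modulo a subspace $B$ if
$\dim(B+\sum_{i\in A}E_i)\ge\dim B+|A|$ for all $A$. By the Lang--Weil theorem
\cite{LW}, an absolutely irreducible variety of dimension $e$ over $\FF_q$ has
$q^e+O(q^{e-1/2})$ rational points, with a constant depending only on the
degree and on the ambient dimension.

\section{The determinant of an MRD-code}\label{det}

For $\rho=(\rho_i)\in(\Omega^k)^n$ consider the linear map
\[
\Theta_\rho:\bigoplus_{i\in\ZZ_n}C_i\longrightarrow V\otimes\Omega^k,\qquad
(w_i)\longmapsto\sum_i w_i\otimes\rho_i .
\]
Both spaces have dimension $nk$, so $D(\rho)=\det\Theta_\rho$ is a polynomial,
defined up to a scalar.

\begin{theorem}\label{factor}
For every prime $n$ there is $q_0(n)$ with the following property. Let
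$q\ge q_0(n)$, let $\cC\le\FF_{q^n}^n$ be an MRD-code of dimension $k$ with
$0<k<n$, and take $s=1$. Then, up to a nonzero scalar,
\[ D(\rho)=\prod_{j\in\ZZ_n}\det\rho_{I+j} \]
for a Moore exponent set $I$. If $n>20^k$, then $I$ is an arithmetic
progression in $\ZZ_n$.
\end{theorem}

\begin{proof}
Fix an $\FF_q$-basis $(\beta_j)$ of $\FF_{q^n}$ and introduce coordinates
$x\in(\Omega^k)^n$ by $\rho_i=\sum_j\beta_j^{[i]}x_j$. The Frobenius action on
polynomials in $x$ corresponds to raising coefficients to the $q$-th power and
replacing $\rho_i$ by $\rho_{i+1}$. It fixes $D$ up to a scalar.

Suppose that $x$ is $\FF_q$-rational of rank $k$. Then $\rho_i=a^{[i]}$, where
the entries of $a\in\FF_{q^n}^k$ are independent over $\FF_q$, and
$\Theta_\rho$ is the scalar extension of the $\FF_q$-linear map
$\cC\to\FF_q^{n\times k}$, $c\mapsto(\Tr(c_ja_l))$. A word in the kernel has
rank at most $n-k$, so it is zero. Hence $D(\rho)\ne0$. Thus $D$ has
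$O(q^{nk-2})$ rational zeros, and for large $q$ none of its absolutely
irreducible factors is defined over $\FF_q$.

We have $D(g\rho)=\det(g)^nD(\rho)$ for $g\in\GL_k$, and $D$ is homogeneous in
each $\rho_i$. Since $\GL_k\times(\Omega^*)^n$ is connected, an irreducible
factor $D_0$ is multiplied by a power $\det(g)^e$ and is homogeneous of some
degree $e_i$ in $\rho_i$. Here $\sum e_i=ek$ and $e\ge1$. Let $t\ge2$ be the
length of its Frobenius orbit. Then $te\le n$ and $e_{i+t}=e_i$. If $t<n$, all
$e_i$ are equal, so $n\mid e$, which is impossible. Hence $t=n$ and $e=1$. It
follows that $D_0$ is a combination of $k\times k$ minors of $\rho$. Being
homogeneous in each $\rho_i$, it is a multiple of a single minor
$\det\rho_I$. This gives the factorization, and the previous paragraph shows
that $I$ is a Moore exponent set.

For the last assertion we may assume $k\ge3$. In the coordinates $x$, the
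equations $\det\rho_{I+j}=0$, $j\in\ZZ_n$, define a subvariety $X$ of the
Grassmannian over $\FF_q$ without rational points. Let $\mathcal S$ be the
smallest family containing the geometric components of $X$ and the components
of the intersection of any two of its members. By B\'ezout's theorem, the size
of $\mathcal S$ and the degrees of its members are bounded in terms of $n$. So
for large $q$ Frobenius fixes no member of $\mathcal S$. Neither does its
$m$-th power, for any prime $m>\max(n,|\mathcal S|)$. Then $X$ has no point
over $\FF_r$, where $r=q^m$, since the smallest member containing such a point
would be fixed.

For $x$ over $\FF_r$ we have $\rho_{mi}=\rho_0^{r^i}$, with $\rho_0$ arbitrary
in $\FF_{r^n}^k$, and the minors $\det\rho_{I+j}$ are conjugate over $\FF_r$.
Hence $m^{-1}I\subseteq\ZZ_n$ is a Moore exponent set for $r$ and $n$. As
$n>20^k$, the pigeonhole principle gives a unit $u$ with
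$uI\subseteq[-n/20,n/20]$. Choose the prime $m\equiv u^{-1}\pmod n$. A
translate of $uI$ has minimum $0$ and maximum at most $n/10$, so it is a
progression by Theorem~\ref{bz}.
\end{proof}

\emph{Until the end of Section~\ref{char}, $k\ge2$ is fixed, $n$ is a
sufficiently large prime, $q\ge q_0(n)$ and $\cC$ is an MRD-code of dimension
$k$. Quantities written $O(1)$ are bounded independently of $n$, $q$ and
$\cC$.} We take for $s$ the difference of the progression $I$, so that
\begin{equation}\label{windows}
D(\rho)=\prod_{j\in\ZZ_n}\det(\rho_j,\dots,\rho_{j+k-1}).
\end{equation}
Put $\mu(\rho)=\sum_j(k-\rk\rho_{[j,j+k-1]})$.

\begin{lemma}\label{corank}
We have $\dim\ker\Theta_\rho\le\mu(\rho)$ and $\dim C_A\ge|A+[0,k-1]|$. In
particular $C_{\ZZ_n}=V$ and $\delta(A)\ge\iota(A)$. If $0\ne C_A\ne V$, then
$\delta(A)\ge\iota(A)+k-2$.
\end{lemma}

\begin{proof}
The corank of $\Theta_\rho$ is at most the order of vanishing of $D$ at
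$\rho$, which is $\mu(\rho)$ by \eqref{windows}. Take the $\rho_i$, $i\in A$,
equal to one nonzero vector, and the others generic. The kernel has dimension
at least $k|A|-\dim C_A$, while $\mu(\rho)=k|A|-|A+[0,k-1]|$. This gives the
second inequality, and the others follow from it.
\end{proof}

We shall study the variety
\[
\Delta=\Bigl\{v\in\prod_{i\in\ZZ_n}\PP(C_i):\ \rk v\le n-k\Bigr\}.
\]
The map $\sigma$ permutes its irreducible components, shifting indices by one.
If $\rk v=n-k$, the \emph{Gale dual} of $v$ is the tuple $\rho$ of columns of a
$k\times n$ matrix whose rows are a basis of the linear relations among the
$v_i$. The tuple $v_{A^c}$ is independent if and only if $\rho_A$ spans
$\Omega^k$.

\begin{lemma}\label{free}
A generic point of a component $\cX$ of $\Delta$ has rank $n-k$, and the
components $\cX,\sigma\cX,\dots,\sigma^{n-1}\cX$ are distinct.
\end{lemma}

\begin{proof}
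If the generic rank were smaller, any one coordinate could be changed freely
without leaving $\Delta$. By maximality, $\cX$ would be invariant under all
such changes, so it would be the whole product. This contradicts Rado's
theorem, as $\delta\ge0$.

Let $\rho$ be the Gale dual of a generic point $v$. Then
$v\in\ker\Theta_\rho$, so $D(\rho)=0$. If $\sigma^t\cX=\cX$ with $n\nmid t$,
then $\rk\rho_A$ is invariant under all translations of $A$. The increments of
$j\mapsto\rk\rho_{[1,j]}$ are then non-increasing, lie in $\{0,1\}$ and add up
to $k$. So any $k$ consecutive $\rho_i$ are independent, contrary to
\eqref{windows}.
\end{proof}

\section{Sums of conjugates}\label{sums}

Let $U_0\le V^*$ be a generic subspace of dimension $k-2$. Put $V'=U_0^\perp$
and $C_i'=C_i\cap V'$, so that $\dim C_i'=2$. Put also
$C_A'=\sum_{i\in A}C_i'$ and $\delta'(A)=\dim C_A'-|A|$. The next lemma is a
form of Lov\'asz's theorem on generic sections \cite{Lov}. We include a proof
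valid in every characteristic.

\begin{lemma}\label{lovasz}
If $0\ne C_A'\ne V'$, then $A$ has a partition into sets $A_t$ with
\[
\delta'(A)=\sum_t\bigl(\delta(A_t)-k+2\bigr),\qquad
\delta(A_t)-k+2\ge\iota(A_t)\ge1 .
\]
In particular $\delta'(A)\ge\iota(A)$.
\end{lemma}

\begin{proof}
Take a finest partition with $C_A'=\bigoplus C'_{A_t}$. By Lemma~\ref{corank}
it suffices to show that $C'_{A_t}=C_{A_t}\cap V'$. We may assume that there
is only one part.

Work over $K(h)$, where $h_1,\dots,h_{k-2}$ is a basis of $U_0$ with
indeterminate coefficients. A form $x$ vanishing on $C_A'$ agrees on each
$C_i$, $i\in A$, with some $\sum_ac_{ia}h_a$. Let $\sum_{i\in A}w_i=0$ with
$w_i\in C_i'$, and let $\partial$ be the derivative with respect to a
coefficient of $h_a$. Then $\partial w_i\in C_i$, and differentiating the
equations $h_b(w_i)=0$ gives
\[
0=\sum_ix(\partial w_i)=-(\partial h_a)\Bigl(\sum_ic_{ia}w_i\Bigr).
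\]
So $(c_{ia}w_i)_i$ is again a relation. Hence $C_A'$ splits as a direct sum
along the level sets of $i\mapsto c_{ia}$, and these functions must be
constant. Thus $x\in U_0+C_A^\perp$, as required.
\end{proof}

\begin{proposition}\label{small}
For every $N\ge1$, if $n$ is large in terms of $k$ and $N$, there is a set $A$
with $N\le|A|\le n-N$ and $\delta(A)\le3k-4$.
\end{proposition}

\begin{proof}
Suppose not. We shall find a component of $\Delta$ in nearly general position,
and then show by a degree count that it cannot have $n$ distinct conjugates.
In this proof $O(1)$ may depend on $N$. Taking the largest part in
Lemma~\ref{lovasz}, we see that
\begin{equation}\label{expand}
C_A'\ne V',\quad\delta'(A)\le2k-2\quad\Longrightarrow\quad
|A|<2kN\ \text{ or }\ |A^c|<N .
\end{equation}

\smallskip\noindent\textbf{Step 1: choice of a component.}
Fix $J\subseteq\ZZ_n$ consisting of $2k$ points at mutual distance at least
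$\lfloor n/2k\rfloor$. Let $\Delta'=\Delta\cap\prod\PP(C_i')$. Given
$x_i\in\PP(C_i')$ for $i\notin J$, the $2$-subspaces of
$\langle x_{J^c}\rangle^\perp/U_0$ form a Grassmannian of dimension at least
$2k$. That the annihilator of such a subspace meets $C_j'$ is one linear
condition in Pl\"ucker coordinates. The $2k$ conditions for $j\in J$ therefore
have a common solution. So some component $\cX'$ of $\Delta'$ dominates
$\prod_{i\notin J}\PP(C_i')$. Let $v$ be its generic point over $U_0$.

By Lemma~\ref{lovasz} and Rado's theorem, $\Delta'$ is not the whole product.
Hence $\rk v=n-k$, as in Lemma~\ref{free}. Put $W=\langle v\rangle$ and
$U=W^\perp\supseteq U_0$, and let $\rho$ be the Gale dual of $v$.

The pairs consisting of a point of $\Delta$ of rank $n-k$ and a
$(k-2)$-subspace of its annihilator form a Grassmann bundle over an open part
of $\Delta$. Since $U_0$ is generic, $(v,U_0)$ is the generic point of a
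component of this bundle. So $v$ is the generic point over $K$ of a component
$\cX$ of $\Delta$, and
\begin{equation}\label{dimX}
\dim\cX=\dim\cX'+(k-2)(n-k)\ge(k-1)n-k^2,
\end{equation}
with equality exactly when $\dim\cX'=n-2k$.

Call $i$ \emph{bad} if $C_i'\subseteq W$, and \emph{good} otherwise. For each
$i$ choose a point $\phi_i\in\PP(U\cap C_i^\perp)$; it does not lie in $U_0$.
If $i$ is good, then $W\cap C_i=\langle v_i\rangle$ and $\phi_i$ is unique.

\smallskip\noindent\textbf{Step 2: circuits and zero sets.}
A \emph{circuit} is a minimal set $A$ with $v_A$ dependent. A \emph{zero set}
is a set $\{i:x(C_i')=0\}$ with $x\in U\setminus U_0$. We claim that
complements of circuits, and zero sets, have size $O(1)$.

For a circuit $A$, the tuple $v_A$ is determined by a point of the projective
space of relations among the $C_i'$, $i\in A$. Hence
\begin{equation}\label{circ}
|A\setminus J|\le\td(v_A/U_0)\le|A|-\delta'(A)-1 .
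\end{equation}
For the zero set $A$ of $x$, the tuple $v_{A^c}$ is determined by the point $x$
of $\PP((C_A')^\perp/U_0)$. Hence
\begin{equation}\label{zero}
|A^c\setminus J|\le\td(v_{A^c}/U_0)\le|A^c|-\delta'(A)-k+1 .
\end{equation}
Let $M=A$ in the first case and $M=A^c$ in the second. In both cases
$\delta'(A)<|M\cap J|\le2k$, and we must show that $|M^c|=O(1)$. This is clear
if $A$ is empty, and also if $C_A'=V'$, which can only happen for a circuit.
Otherwise $\iota(M)=\iota(A)<|M\cap J|$. So some interval of $M$ contains two
points of $J$, and $|M|\ge\lfloor n/2k\rfloor$. Now \eqref{expand} proves the
claim unless $\delta'(A)=2k-1$, in which case $J\subseteq M$.

Fix $j\in J$. As $k\ge2$, some circuit omits $j$. As $\dim U/U_0=2$, some zero
set contains $j$, and it contains all bad indices. The claim holds for these
two sets. So only $O(1)$ indices are bad or lie in no circuit.

Finally let $\delta'(A)=2k-1$. By \eqref{circ} or \eqref{zero}, $v_J$ is
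algebraic over $U_0$ and $v_{M\setminus J}$. For $l\notin M$, the point $v_l$
is therefore transcendental over $U_0$ and all the other $v_i$. So it can be
moved along $\PP(C_l')$ without raising the rank, which means that $l$ is bad
or lies in no circuit. The claim follows.

In particular, every hyperplane of $\Omega^k$ contains $\rho_i$ for $O(1)$
indices $i$, and every point occurs $O(1)$ times among the $\phi_i$. Since $U$
determines $v_i$ for good $i$, we also have
\begin{equation}\label{tdU}
\td(U)\ge(k-1)n-O(1).
\end{equation}

\smallskip\noindent\textbf{Step 3: hyperplanes of $U$.}
Let $B$ be a hyperplane of $U$ and $A=\{i:\phi_i\in B\}$. We claim that
$|A|=O(1)$. We first show that the $\phi_i$, $i\in A$, are distinct apart from
$O(1)$ of them.

Choose an isomorphism $\psi:\Omega^k\to U$ and put
$y_i=\psi^{-1}(\phi_i)\in\PP^{k-1}$. As a linear form on $V\otimes\Omega^k$,
$\psi$ vanishes on the image of $\Theta_y$. By Lemma~\ref{corank},
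$\td(U)\le\td(\psi)\le\td(y)+\mu(y)$. Let $t_i$ be the least $t<k$ with
$y_i\in\langle y_{i-t},\dots,y_{i-1}\rangle$, and let $t_i=k$ if there is
none. Then $\mu(y)=\sum(k-t_i)$, so \eqref{tdU} gives
\[ \td(y)\ge\sum_i(t_i-1)-O(1). \]
Order the indices as $0,\dots,n-1$. For $i\ge k$ we have
$\td(y_i/y_0,\dots,y_{i-1})\le t_i-1$. Hence equality holds for all but $O(1)$
indices.

Call $i\in A$ \emph{regular} if $i\ge k$, this equality holds, and $y_i$ lies
in the span $Y_i$ of the $y_l$ with $l\in A$, $l<i$. All but $O(1)$ elements
of $A$ are regular. Let $i$ be regular. As $Y_i$ is a proper subspace defined
over the earlier points, $t_i<k$. Then $y_{i-t_i},\dots,y_{i-1}$ are
independent and $y_i$ is generic in their span, which must therefore lie in
$Y_i$. Thus $i-1\in A$ and $t_{i-1}\ge t_i$.

So $A$ is a union of $O(1)$ intervals on which $t_i$ does not increase. In
each of them the indices with $t_i=1$ form a final segment. On this segment
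$\phi_i$ is constant, so it has length $O(1)$. For regular $i$ with $t_i\ge2$,
the point $y_i$ is transcendental over the earlier ones. We obtain a set
$A'\subseteq A$ of good indices with $|A'|=|A|-O(1)$, on which the $\phi_i$
are distinct.

For good $l\notin A$, the point $v_l=C_l\cap B^\perp$ is determined by $B$.
These points span a space of dimension at least $n-|A|-O(1)$ which is
annihilated by $U$. Hence $\td(U/B)\le|A|+O(1)$, and by \eqref{tdU}
\[ \td(B)\ge(k-1)n-|A|-O(1). \]
For $i\in A'$ put $E_i=C_i\cap B^\perp$, a space of dimension $2$. The variety
of $(k-1)$-subspaces of $V^*$ meeting $C_i^\perp$ is smooth at $B$, with
conormal space $E_i\otimes\phi_i\subseteq B^\perp\otimes B$. It is defined
over $K$. Bounding $\td(B)$ by the dimension of the intersection of these
tangent spaces, we get
\begin{equation}\label{conormal}
\dim\sum_{i\in A'}E_i\otimes\phi_i\le|A|+O(1).
\end{equation}
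Take generic forms $\alpha,\beta$ on $B$ and scale so that $\alpha(\phi_i)=1$.
The numbers $c_i=\beta(\phi_i)$, $i\in A'$, are distinct. Put
\[
R_j=\Bigl\{w\in\bigoplus_{i\in A'}E_i:\ \sum_ic_i^aw_i=0
\text{ for }0\le a\le j\Bigr\}.
\]
Since $v_i\in E_i$, we have $\dim R_0\le|A|+k$. By \eqref{conormal},
$\dim R_1\ge|A|-O(1)$. Multiplication by $(c_i)$ embeds $R_j/R_{j+1}$ in
$R_{j-1}/R_j$, so $\dim R_{k-1}\ge|A|-O(1)$. Extend the $c_i$ to $n$ distinct
numbers and put $z_i=(1,c_i,\dots,c_i^{k-1})$. Then
$R_{k-1}\subseteq\ker\Theta_z$, which is zero by \eqref{windows}. This proves
the claim.

\smallskip\noindent\textbf{Step 4: the degree count.}
Let $G\subseteq\ZZ_n$ have $k+1$ elements. For a tuple $x=(x_i)_{i\notin G}$ of
vectors and $j\in G$, define the linear form $\lambda_j=\det(x,C_j,\cdot)$,
using a fixed basis of $C_j$. If $x$ is independent, then
\[
\bigwedge_{j\in G}\lambda_j=\Phi_G(x)\,\det(x,\cdot,\dots,\cdot)
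\]
for a scalar $\Phi_G(x)$. The function $\Phi_G$ is regular on $V^{n-k-1}$
outside a set of codimension at least $2$. So it is a polynomial, homogeneous
of degree $k$ in each $x_i$. We restrict it to $\prod_{i\notin G}\PP(C_i)$.

Let $\mathcal O_G$ be the open set where all $\lambda_j$ are nonzero and span
a space of dimension at least $k$. Over $\mathcal O_G$, the projection maps
$\Delta$ isomorphically onto the set $\Phi_G=0$. Indeed, the span of a point
of $\Delta$ above $x$ equals $\langle x,x_j\rangle$ for each $j\in G$. So it
is the common kernel of the $\lambda_j$, and $x_j$ is its intersection with
$C_j$. Conversely, this rule defines a point of $\Delta$ whenever
$\Phi_G(x)=0$.

Call $G$ \emph{admissible} if its elements are good, any $k$ members of
$\rho_G$ are independent, and so are any $k$ members of $\phi_G$. Then $v$
lies over $\mathcal O_G$, with $\lambda_j$ a nonzero multiple of $\phi_j$. By
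Steps 2 and 3:
\begin{enumerate}
\item[(a)] a random $G$ is admissible with probability $1-O(1/n)$;
\item[(b)] the same holds for a random $G$ containing a given good index $e$
with $\rho_e\ne0$;
\item[(c)] a set containing no admissible set has size $O(1)$.
\end{enumerate}

If $G-t$ is admissible, the generic point of $\sigma^t\cX$ lies over
$\mathcal O_G$. By (a), some $G$ and $G-1$ are both admissible. As
$\cX\ne\sigma\cX$, we have $\Phi_G\ne0$ for this $G$, and
\[ \dim\cX=(k-1)(n-k-1)-1=(k-1)n-k^2 . \]
Consequently, for every admissible $G$, the polynomial $\Phi_G$ is nonzero and
the image of $\cX$ is defined by an irreducible factor $\Psi_G$ of it. Let
$E(G)\subseteq G^c$ be the set of indices on which $\Psi_G$ depends. By
Lemma~\ref{free}, different conjugates of $\cX$ give different factors of
$\Phi_G$. Comparing total degrees, we get for every $G$
\begin{equation}\label{count}
\sum_{t:\ G-t\text{ admissible}}|E(G-t)|\le k(n-k-1)<kn .
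\end{equation}

By (a) and \eqref{count}, there is an admissible $G_0$ such that $E=E(G_0)$
has at most $2k$ elements. The set $E$ meets $J$. Otherwise, since $v_E$ is
independent by Step 2,
\[
\td(v_E)\ge\bigl((k-2)(n-k+2)+|E|\bigr)-(k-2)(n-|E|-k+2)=(k-1)|E|,
\]
where the first term is $\td(U_0,v_E)$ and the second bounds $\td(U_0/v_E)$.
This contradicts $\Psi_{G_0}(v_E)=0$.

Let $e\in E\cap J$. Equality holds in \eqref{dimX}, so $v_e$ is algebraic over
$U_0$ and $v_{J^c}$. If $e$ were bad or $\rho_e=0$, then $v_e$ could be moved
freely along $\PP(C_e')$ within $\Delta'$, contrary to the maximality of
$\cX'$. So (b) applies to $e$.

Let $G$ be admissible and contain $e$. Then $\Psi_G$ does not involve $x_e$, so
it is not proportional to $\Psi_{G_0}$. If an admissible $G'$ were disjoint
from $E\cup E(G)$, both polynomials would be proportional to $\Psi_{G'}$.
Hence $|E(G)|\ge n-O(1)$ by (c). By (b) we can choose $G$ such that all its
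$k+1$ translates containing $e$ are admissible. Then \eqref{count} gives
$(k+1)(n-O(1))<kn$, a contradiction.
\end{proof}

Next we replace $A$ by a progression. The use of submodularity and of a
smallest extremal set follows Hamidoune's isoperimetric method \cite{Ham}.

\begin{proposition}\label{band}
There are positive integers $N,t_0=O(1)$ and $d\le3k-4$ such that, for a
suitable new choice of $s$,
\begin{align}
\delta(A)&\ge d &&\text{whenever } N\le|A|\le n-N,\label{min}\\
\dim C_{[1,t]}&=\min(n,t+d) &&\text{whenever } t_0\le t\le n.\label{int}
\end{align}
\end{proposition}

\begin{proof}
Put $c=3k-4$, and let $d(N)$ be the minimum of $\delta(A)$ for
$N\le|A|\le n-N$. Define $N_0=k$ and $N_{j+1}=c(N_j+1)$. By
Proposition~\ref{small}, $1\le d(N_0)\le\dots\le d(N_c)\le c$. So for some
$N=N_j$ we have $d(N)=d(cN+c)=:d$, and \eqref{min} holds.

Call $A$ \emph{tight} if $N\le|A|\le n-N$ and $\delta(A)=d$. If $A$ and $B$
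are tight, $|A\cap B|\ge N$ and $|A\cup B|\le n-N$, then $A\cap B$ and
$A\cup B$ are tight by submodularity. Start with a tight set of size between
$cN+c$ and $n-cN-c$. Replacing $A$ by $A\cap(A+1)$ removes $\iota(A)$
elements, and $1\le\iota(A)\le c$. Repeating, we reach a tight set with
$cN<|A|\le cN+c$. It has at most $c$ intervals, so it contains $N+1$
consecutive elements.

Let $A_0$ be a smallest tight set containing $[0,N]$. It has bounded size and
lies in every tight set of bounded size containing $[0,N]$. By induction,
$A_0+[0,t]$ is tight for $t\le3N$. For $a\in A_0$ the set $A_0+[0,N]-a$
contains $[0,N]$, so
\[ A_0+A_0\subseteq A_0+[0,N]. \]
By the pigeonhole principle there is a unit $u$ such that $uA_0$ is represented
by a set $A_1$ of integers of absolute value less than $n/(N+4)$. Let
$m\in A_1$ represent $u$; we may assume $m>0$. Then
$A_1+A_1\subseteq A_1+m[0,N]$ holds in $\ZZ$. Looking at extreme elements gives
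$A_1\subseteq[0,mN]$. Moreover the residues of $A_1$ modulo $m$ form a
subgroup. After dividing $A_1$, $m$ and $u$ by the greatest common divisor of
$A_1$, every residue occurs, and so $m\le|A_0|=O(1)$.

Multiply all labels by $u$. The tight set $A_1+m[0,3N]$ contains $[mN,3mN]$ and
lies in $[0,4mN]$. Applying $A\mapsto A\cap(A+1)$ to it $mN$ times leaves a
tight interval, of length $t_0>N$. Taking unions, all intervals of length
between $t_0$ and $n-N$ are tight. The increments of $\dim C_{[1,t]}$ do not
increase, and they are positive until $V$ is reached. This gives \eqref{int}.
\end{proof}

\section{Characterization of generalized twisted Gabidulin codes}\label{char}

We keep the notation of Proposition~\ref{band}. Note that $d\ge k-1$, and that
Lemma~\ref{free} is unaffected by the change of $s$. We shall construct points
of $\Delta$ by composing projections. These play the role of the companion
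matrices used in \cite{CMPZ,MS} to count roots of linearized polynomials.

For $n/4\le i\le3n/4$ put
\[
S_i=C_{[0,i-1]}\cap C_{[i,n-1]},\qquad
F_i=C_{[i-t_0,i-1]}\cap C_{[i,i+t_0-1]} .
\]
The second formula makes sense for all $i$, and $F_i^\sigma=F_{i+1}$.
Grassmann's formula and \eqref{int} give the following facts.
\begin{itemize}
\item $\dim S_i=2d$. The spaces $S_i$ and $S_{i+1}$ are distinct hyperplanes of
$C_{[0,i]}\cap C_{[i,n-1]}$, and neither contains $C_i$.
\item For $j\ge i$, the space $S_i\cap\dots\cap S_j=C_{[0,i-1]}\cap C_{[j,n-1]}$
has dimension $\max(d,2d-j+i)$. So any $d+1$ or more consecutive $S_i$ meet in
one and the same space $Z$, of dimension $d$.
\item $\dim F_i=d$, and $F_i$ does not change when its two defining intervals
are extended outwards to a total length of at most $n-d$. Hence
$C_i\cap S_i=C_i\cap F_i$ and $C_i\cap S_{i+1}=C_i\cap F_{i+1}$.
\item $F_i+C_i=F_{i+1}+C_i$, since both equal the $(d+1)$-dimensional space
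$C_{[i-t_0,i]}\cap C_{[i,i+t_0]}$.
\end{itemize}
Put $L_i=C_i\cap F_i$, a space of dimension $k-1$. For $x\in C_i$ outside
$S_i\cup S_{i+1}$, let $\pi_{i,x}:S_i\to S_{i+1}$ be the projection along $x$.
It is an isomorphism which fixes $S_i\cap S_{i+1}\supseteq Z$ pointwise and
maps $F_i$ onto $F_{i+1}$.

\begin{lemma}\label{nofix}
We have $L_i\cap Z=0$ and $F_i\ne F_{i+1}$.
\end{lemma}

\begin{proof}
The projections show that $Y=F_i\cap Z$ does not depend on $i$. So
$Y=F_i\cap\dots\cap F_{i+d}$ and $Y^\sigma=Y$. By Lemma~\ref{gz}, $Y$ has a
basis in $\FF_q^n$, and its vectors over $\FF_{q^n}$ have rank at most $d$. As
$\cC$ is MRD, $L_i\cap Z=C_i\cap Y=0$. If $F_i=F_{i+1}$, then all $F_j$
coincide and $L_i\subseteq Y$, a contradiction.
\end{proof}

Fix points $x_i^0\in C_i\setminus(S_i\cup S_{i+1})$ defined over $K$, and use
the maps $\pi_{i,x_i^0}$ to identify all $S_i$ with one space $S$. The $F_i$
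become a single subspace $F$. Let $\xi_i\in S^*$ have kernel
$S_i\cap S_{i+1}$. Then $\xi_i(F)\ne0$ by Lemma~\ref{nofix}, and any $d$
consecutive $\xi_i$ have common kernel $Z$. With $\xi_i$ suitably scaled, the
projection along $x_i^0+u$, for $u\in L_i$, becomes $(1+u\otimes\xi_i)^{-1}$.
Thus the maps $\pi_{i,x}$ form the connected group
\[ \Gamma_i=\GL(S)\cap(1+L_i\otimes\xi_i). \]
All $\Gamma_i$ lie in the group $\Gamma=\GL(S)\cap(1+F\otimes Z^\perp)$, where
$Z^\perp\le S^*$. It is connected of dimension $d^2$. Its subgroup
$\Gamma\cap\SL(S)$ is, as a variety, the product of $\SL(F/(F\cap Z))$ and an
affine space. So it is connected of dimension $d^2-1$.

Call $\cC$ \emph{unimodular} if $\xi_i(L_i)=0$. This means that
$C_i\cap F_i=C_i\cap F_{i+1}$, so it does not depend on $i$. The next lemma is
in the spirit of McLaughlin's theorem on groups generated by transvections
\cite{McL}, but our groups are reducible and we argue directly.

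\begin{lemma}\label{group}
Let $H$ be generated by $dN$ consecutive groups $\Gamma_i$. If $\cC$ is not
unimodular, then $H=\Gamma$. If $\cC$ is unimodular and $k\ge3$, then
$H=\Gamma\cap\SL(S)$.
\end{lemma}

\begin{proof}
The group $H$ is closed and connected. We first show that
\begin{equation}\label{irr}
\text{every $H$-invariant subspace of $S$ lies in $Z$ or contains $F$.}
\end{equation}
An invariant subspace on which $\xi_i$ is nonzero contains $L_i$. So if it does
not lie in $Z$, neither does its intersection $F'$ with $F$. Let $A$ be the set
of those of our $dN$ indices for which $\xi_i(F')\ne0$. It meets any $d$
consecutive indices, so $|A|\ge N$. Let $F_i'\le S_i$ correspond to $F'$. For
$i\notin A$ we have $F'_{i+1}=F_i'$, and for $i\in A$ we have
$F_i'+F_{i+1}'=F_i'+\langle x_i^0\rangle\supseteq C_i$. Hence
$\dim C_A\le\dim F'+|A|$. By \eqref{min} we get $F'=F$, proving \eqref{irr}.

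Fix one of the indices, and write $\xi=\xi_i$ and $L=L_i$. Let $0\ne u\in L$.
By \eqref{irr}, the orbit $Hu$ spans $F$. By \eqref{irr} applied to its
annihilator, the orbit $H\xi$ spans $Z^\perp$. So for $h$ in a dense open
subset of $H$, the elements $u'=hu$ and $\xi'=\xi\circ h^{-1}$ satisfy
$\xi(u')\ne0$ and $\xi'(u)\ne0$. The Lie algebra
$\fh\subseteq F\otimes Z^\perp$ of $H$ contains $L\otimes\xi$ and is invariant
under conjugation by $H$. It suffices to bound its dimension from below.

Suppose that $\cC$ is not unimodular, and take $\xi(u)=1$. Conjugating
$u'\otimes\xi'$ by $1+tu\otimes\xi$, and subtracting multiples of
$u'\otimes\xi'$ and $u\otimes\xi$, gives
\[
t\,\xi(u')\,u\otimes\xi'-\frac{t}{1+t}\,\xi'(u)\,u'\otimes\xi\in\fh
\qquad(t\ne-1).
\]
Hence $u'\otimes\xi\in\fh$. It follows that $F\otimes\xi\subseteq\fh$, and by
conjugation $\fh=F\otimes Z^\perp$.

Suppose now that $\cC$ is unimodular and $k\ge3$, so that $H\le\SL(S)$. The
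space $M=\{w\in F:w\otimes\xi\in\fh\}$ contains $L$ and lies in $\ker\xi$. For
$w\in hM\cap\ker\xi$ we have
$[w\otimes\xi',u\otimes\xi]=\xi'(u)\,w\otimes\xi$, so $w\in M$. Thus
$\dim(M\cap hM)\ge\dim M-1$ on a dense subset of $H$, and hence on all of $H$.
Subspaces of equal dimension which pairwise meet in codimension at most one
either have a common hyperplane or lie in a space of one more dimension. The
intersection of all $hM$ is invariant and lies in $\ker\xi$, so it lies in $Z$.
As $L\cap Z=0$, its codimension in $M$ is at least $k-1\ge2$. Therefore the
span $F$ of the spaces $hM$ has dimension $\dim M+1$, and $M=F\cap\ker\xi$.

Let $\beta$ be a linear form on $F\otimes Z^\perp$ vanishing on $\fh$. For each
$\zeta\in H\xi$ there is a scalar $c(\zeta)$ with
$\beta(w\otimes\zeta)=c(\zeta)\zeta(w)$ for all $w\in F$. The orbit $H\xi$
contains $\xi\circ(1+u'\otimes\xi')=\xi+\xi(u')\xi'$. The forms $\xi,\xi'$ are
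independent on $F$, because $\xi'(u')=0\ne\xi(u')$. Hence $c(\xi')=c(\xi)$.
The forms $\xi'$ span $Z^\perp$, so $\beta$ is a multiple of the trace, and
$\dim\fh\ge d^2-1$.
\end{proof}

\begin{lemma}\label{dk}
Either $d=k-1$, or $d=k$ and $\cC$ is unimodular.
\end{lemma}

\begin{proof}
Suppose not. Then either $d\ge k$ and $\cC$ is not unimodular, or $d\ge k+1$
and $\cC$ is unimodular. In the second case $k\ge3$, since $d\le3k-4$. So
Lemma~\ref{group} applies; let $H$ be the group it gives.

Put $\ell=(d^2+1)dN$. The product of $\ell$ consecutive groups $\Gamma_i$ is
dense in $H$. Indeed, the closures of the partial products form an increasing
chain of irreducible subsets of $H$ containing $1$. By dimension, the chain is
constant over some $dN$ consecutive factors. That member is invariant under
left multiplication by $H$, so it equals $H$.

Let $A$ be an interval of length $\ell$. The fibres of
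$\Delta\to\prod_{i\notin A}\PP(C_i)$ are linear sections of the Segre variety
$(\PP^{k-1})^\ell$. By B\'ezout's theorem, the number of components of $\Delta$
dominating $\prod_{i\notin A}\PP(C_i)$ is at most the degree of that variety.
Choose $m=O(1)$ larger than this degree and than $t_0$. Take consecutive
intervals $A_1,\dots,A_m$ of length $\ell$ with union $[a,b-1]$, where
$a=\lfloor n/2\rfloor$. We shall construct $v\in\Delta$ such that $v_{A_t^c}$
is generic for every $t$. A component through $v$ then has $m$ conjugates
dominating $\prod_{i\notin A_1}\PP(C_i)$. They are distinct by
Lemma~\ref{free}, which is a contradiction.

Choose generic $v_i\in\PP(C_i)$ for $i\notin[a,b-1]$, and put
\[
P=\langle v_0,\dots,v_{a-1}\rangle\cap S_a,\qquad
Q=\langle v_b,\dots,v_{n-1}\rangle\cap S_b .
\]
By \eqref{min}, \eqref{int} and Rado's theorem, $v_0,\dots,v_{a-1}$ are
independent modulo $C_{[b,n-1]}\supseteq Z$, and also modulo
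$C_{[a,b-1]}\supseteq F_a$. Their span has codimension $d$ in $C_{[0,a-1]}$,
so $\dim P\ge d$. Hence $P$ is a complement in $S$ of both $Z$ and $F$. The
same holds for $Q$. Let $g_0\in\Gamma$ be the identity on $Z$ and, on $P$, the
projection onto $Q$ along $F$.

If $H=\Gamma$, put $g=g_0$. Otherwise choose $u\in F$ and $\xi\in Z^\perp$ so
that $g=g_0(1+u\otimes\xi)$ has determinant $1$. This is possible because
$F\not\subseteq Z$, and $g$ agrees with $g_0$ on a hyperplane. In both cases
$g\in H$ and $\dim(gP\cap Q)\ge k$.

Take $g_1,\dots,g_m\in H$ generic subject to $g_m\cdots g_1=g$. Any $m-1$ of
them are independent generic elements over the data chosen before. For each $t$
choose a generic point $v_{A_t}$ of $\prod_{i\in A_t}\PP(C_i)$ whose
projections compose to $g_t$, independently over $g_t$ of all previous choices.
By additivity of transcendence degree, each $v_{A_t^c}$ is generic.

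Let $w\in P$ with $gw\in Q$. As a vector of $V$, the difference $w-gw$ lies in
$\langle v_a,\dots,v_{b-1}\rangle$. So $\langle v_0,\dots,v_{a-1}\rangle$ meets
$\langle v_a,\dots,v_{n-1}\rangle$ in dimension at least $k$, and $v\in\Delta$.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{main}
For every $k\ge2$ there is $n_0(k)$ such that the following holds for all
primes $n\ge n_0(k)$ and all prime powers $q\ge q_0(n)$. Every
$\FF_{q^n}$-linear MRD-code $\cC\subseteq\cL_{n,q}$ of dimension $k$ has the
form
\[ \cC=\cH_{k,s}(\eta)\circ p, \]
where $0<s<n$, $\N(\eta)\ne(-1)^{nk}$ and $p\in\cL_{n,q}$ is invertible.
Consequently every $\FF_{q^n}$-linear MRD-code of dimension $k$ or $n-k$ is a
generalized Gabidulin code or a generalized twisted Gabidulin code.
\end{theorem}

\begin{proof}
We use Lemma~\ref{dk}. If $d=k-1$, then $\dim C_{[1,t]}$ grows by one from the
first step on. So $\dim(\cC\cap\cC^{[s]})=k-1$, and Lemma~\ref{gz} gives
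$\cC=\cG_{k,s}\circ p$.

Otherwise $d=k$ and $\cC$ is unimodular. The spaces $F_0$ and $F_1=F_0^\sigma$
are distinct, have dimension $k$ and are defined over $\FF_{q^n}$. They meet
$C_0$ in the same hyperplane of $C_0$. Thus
\[ F_0\cap F_1\subseteq C_0\subseteq F_0+F_1,\qquad\dim(F_0\cap F_1)=k-1 . \]
A vector of $\FF_q^n$ in $F_0$ also lies in $F_1$, hence in $\cC$, so it is
zero. By Lemma~\ref{gz}, $F_0=\langle p,p^{[s]},\dots,p^{[s(k-1)]}\rangle$. As
$C_0$ is neither $F_0$ nor $F_1$, we get
\[ \cC=\langle p+\eta p^{[sk]},p^{[s]},\dots,p^{[s(k-1)]}\rangle \]
with $\eta\ne0$. In both cases the conjugates of $p$ span $V$, so $p$ is
invertible.

It remains to check the norm. Take a nonzero polynomial
$\sum_{i=0}^ka_ix^{[si]}$ vanishing on a $k$-dimensional $\FF_q$-subspace of
$\FF_{q^n}$. It lies in no MRD-code of dimension $k$. Hence $a_0\ne0$ and
$\N(a_k/a_0)=(-1)^{nk}$. Substituting $\lambda x$ for $x$ multiplies $a_k/a_0$
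by $\lambda^{[sk]}/\lambda$, which ranges over all elements of norm $1$. So
$\cH_{k,s}(\eta)$ is not MRD when $\N(\eta)=(-1)^{nk}$. The assertion for
dimension $n-k$ follows by Delsarte duality.
\end{proof}

\section{Distinguishers and scattered linear sets}\label{cons}

Following \cite{GZ}, let $h(\cC)$ be the maximum of $\dim(\cC\cap\cC^{[s]})$
over $s$ coprime to $n$, and let $\ind(\cC)$ be the largest dimension of a
generalized Gabidulin subcode. Their values on the two families are computed in
\cite[Theorem 4.2]{GZ}. Theorem~\ref{main} shows that no other values occur.

\begin{corollary}
Let $k,n,q$ be as in Theorem~\ref{main}, and let $\cC$ be an
$\FF_{q^n}$-linear MRD-code of dimension $\kappa\in\{k,n-k\}$. Then exactly one
of the following holds.
\begin{enumerate}
\item $h(\cC)=\kappa-1$, $\ind(\cC)=\kappa$, and $\cC$ is a generalized
Gabidulin code.
\item $h(\cC)=\kappa-2$, $\ind(\cC)=\kappa-1$, and $\cC$ is a generalized
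twisted Gabidulin code.
\end{enumerate}
\end{corollary}

For these parameters $h$ alone is therefore a distinguisher for both families.
The codes asked for in \cite[Remark 4.4]{GZ}, with $h(\cC)<\kappa-2$ or with
$\ind(\cC)<\kappa/2$, do not exist.

\begin{corollary}
Let $n\ge n_0(2)$ be a prime and let $q\ge q_0(n)$. Every maximum scattered
$\FF_q$-linear set of $\PG(1,q^n)$ is of pseudoregulus type or of
Lunardon--Polverino type.
\end{corollary}

\begin{proof}
Up to a projectivity, such a set is defined by a subspace
$\{(x,f(x)):x\in\FF_{q^n}\}$ for which $\langle x,f\rangle$ is an MRD-code
\cite{She}. By Theorem~\ref{main}, an element of $\GL_2(\FF_{q^n})$ maps this
subspace to $\{(y,y^{[n-s]}+\eta y^{[s]}):y\in\FF_{q^n}\}$ with
$\N(\eta)\ne1$. The two types correspond to $\eta=0$ and $\eta\ne0$.
\end{proof}

\begin{remark}\label{final}
The hypotheses on $n$ cannot simply be omitted. The code
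$\langle x,x^{[1]},x^{[3]}\rangle$ is MRD for $n=7$ and every odd $q$
\cite{CMPZh}, so $n_0(3)>7$. For $k=2$ there are further MRD-codes for
infinitely many even $n$ and arbitrarily large $q$ \cite{LMTZ}.

The bounds $n_0(k)$ and $q_0(n)$ given by the proof are very large, and we have
not tried to optimize them. We do not know whether $n_0$ can be taken
independent of $k$, or whether the condition on $q$ is needed. Nor do we know
whether, for $k\ge3$, Theorem~\ref{main} holds for large composite $n$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BG} D. Bartoli, F. Ghiandoni, On $3$-dimensional MRD codes of type
$\langle x^{q^t},x+\delta x^{q^{2t}},G(x)\rangle$, arXiv:2403.01887.
\bibitem{BZ} D. Bartoli, Y. Zhou, Asymptotics of Moore exponent sets,
\emph{J. Combin. Theory Ser. A} 175 (2020); arXiv:1907.11100.
\bibitem{BZZ} D. Bartoli, G. Zini, F. Zullo, Linear maximum rank distance codes
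of exceptional type, arXiv:2110.08102.
\bibitem{CMPZh} B. Csajb\'ok, G. Marino, O. Polverino, Y. Zhou, MRD codes with
maximum idealizers, \emph{Discrete Math.} 343 (2020), 111985.
\bibitem{CMPZ} B. Csajb\'ok, G. Marino, O. Polverino, F. Zullo, A
characterization of linearized polynomials with maximum kernel,
\emph{Finite Fields Appl.} 56 (2019), 109--130.
\bibitem{CZ} B. Csajb\'ok, C. Zanella, Maximum scattered $\FF_q$-linear sets of
$\PG(1,q^4)$, \emph{Discrete Math.} 341 (2018), 74--80.
\bibitem{Del} P. Delsarte, Bilinear forms over a finite field, with
applications to coding theory, \emph{J. Combin. Theory Ser. A} 25 (1978),
226--241.
\bibitem{Gab} E. Gabidulin, Theory of codes with maximum rank distance,
\emph{Probl. Inf. Transm.} 21 (1985), 1--12.
\bibitem{GZ} L. Giuzzi, F. Zullo, Identifiers for MRD-codes,
\emph{Linear Algebra Appl.} 575 (2019), 66--86; arXiv:1807.09476.
\bibitem{Ham} Y. O. Hamidoune, An isoperimetric method in additive theory,
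\emph{J. Algebra} 179 (1996), 622--630.
\bibitem{HM} A.-L. Horlemann-Trautmann, K. Marshall, New criteria for MRD and
Gabidulin codes and some rank-metric code constructions,
\emph{Adv. Math. Commun.} 11 (2017), 533--548.
\bibitem{LW} S. Lang, A. Weil, Number of points of varieties in finite fields,
\emph{Amer. J. Math.} 76 (1954), 819--827.
\bibitem{LMTZ} G. Longobardi, G. Marino, R. Trombetti, Y. Zhou, A large family
of maximum scattered linear sets of $\PG(1,q^n)$ and their associated MRD
codes, arXiv:2102.08287.
\bibitem{LP} G. Longobardi, V. Pepe, The classification of maximum scattered
linear sets of $\PG(1,q^5)$, arXiv:2609.35617.
\bibitem{Lov} L. Lov\'asz, Flats in matroids and geometric graphs, in
\emph{Combinatorial Surveys}, Academic Press, 1977, 45--86.
\bibitem{LTZ} G. Lunardon, R. Trombetti, Y. Zhou, Generalized twisted Gabidulin
codes, \emph{J. Combin. Theory Ser. A} 159 (2018), 79--106.
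\bibitem{MS} G. McGuire, J. Sheekey, A characterization of the number of roots
of linearized and projective polynomials in the field of coefficients,
\emph{Finite Fields Appl.} 57 (2019), 68--91.
\bibitem{McL} J. McLaughlin, Some groups generated by transvections,
\emph{Arch. Math.} 18 (1967), 364--368.
\bibitem{Men} G. Menichetti, $n$-dimensional algebras over a field with a
cyclic extension of degree $n$, \emph{Geom. Dedicata} 63 (1996), 69--94.
\bibitem{NPH} A. Neri, S. Puchinger, A.-L. Horlemann-Trautmann, Equivalence and
characterizations of linear rank-metric codes based on invariants,
\emph{Linear Algebra Appl.} 603 (2020), 418--469.
\bibitem{Rad} R. Rado, A theorem on independence relations,
\emph{Quart. J. Math.} 13 (1942), 83--89.
\bibitem{She} J. Sheekey, A new family of linear maximum rank distance codes,
\emph{Adv. Math. Commun.} 10 (2016), 475--488.
\end{thebibliography}

\end{document}
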